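# Signs and Divergence in the Count of Self-Dual Gravitational Instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perry and Teo proposed a gravitational analogue of the first Donaldson invariant, given by a signed count of conformally self-dual metrics. We examine the signs and the finiteness of this count. We first determine the orientation character of the deformation complex on every closed oriented four-manifold. The signs are consistent precisely when all orientation-preserving diffeomorphisms preserve the orientation of $H^1\oplus H^+$, and this fails whenever there is a $\mathbb{CP}^2$ summand. We then construct self-dual metrics whose deformation complex has no cohomology at all. Infinitely many such instantons occur on a single manifold of virtual dimension zero, where the signs are consistent and all equal. Their contribution to the partition function diverges, even when each is weighted by the inverse order of its symmetry group.

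## 1. Introduction

A topological quantum field theory replaces a path integral by a count of classical solutions. The model case is Witten's twisted Yang–Mills theory [1], whose partition function is the first Donaldson invariant. Three mathematical facts support this count. An index theorem says when the instantons should be isolated, an orientation theorem [2] gives each of them a sign, and a compactness theorem shows that there are finitely many.

Witten also suggested a gravitational theory, whose instantons are metrics with self-dual Weyl tensor [3]. Perry and Teo [4] described its fluctuations by the elliptic complex

$$0\to\Omega_{11}\xrightarrow{D_0}\Omega_{22}\xrightarrow{D_1}\Omega_{40}\to0 .\tag{1.1}$$

Here $D_0$ is the conformal Killing operator and $D_1$ is the linearisation of the anti-self-dual Weyl tensor $W_-$. The dimensions of the cohomology groups obey Singer's formula

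$$h^0-h^1+h^2=\tfrac12(15\chi-29\tau).\tag{1.2}$$

Call an instanton *regular* if $h^0=h^1=h^2=0$. Such an instanton is an isolated point of the moduli space [5], and its one-loop determinants cancel up to sign. Perry and Teo were thus led to

$$Z(M)=\sum_{\rm instantons}\pm1 .\tag{1.3}$$

They fixed the signs by spectral flow, asserted that this is independent of the path, and conjectured that (1.3) is a differential invariant when the moduli space is discrete.

Of the three supporting facts, only the first was established in ref. [4]. The local structure of the moduli space was developed by King and Kotschick [5] and Itoh [6], and Gover and Gursky [7] have given criteria for $h^2=0$. We know of no orientation theorem in this setting, and of no earlier example of a regular instanton. The rigid metrics on $S^4$ and $\mathbb{CP}^2$ have $h^0>0$, while an infinitesimally rigid hyperbolic manifold has $h^2=15\chi/2>0$.

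In this paper we treat the two remaining questions. In section 2 we compute the sign acquired around any loop of conformal structures modulo diffeomorphisms. In sections 3 and 4 we construct regular instantons, and show that one manifold can carry infinitely many of the same sign.

Several of our tools are borrowed. Orienting a determinant by making its coefficient bundle complex is Donaldson's device [2]. The bifurcation of irreducible representations at a simple root of an Alexander polynomial is due to Frohman and Klassen [8], and was extended to twisted polynomials by Heusener and Porti [9]. We prove the real, equivariant version that we need by the method of Crandall and Rabinowitz [10]. The closing of a cusp follows Thurston [11]; see ref. [12] for versions in other geometries. Rigidity in $SO(4,1)$ of the *hyperbolic* holonomy of a Dehn filling was studied in ref. [13]. That holonomy always commutes with a circle in $SO(5,1)$, so we must find different representations. Finally, distinct structures with equal holonomy are familiar from grafting [14], and disconnected spaces of flat conformal structures on three-manifolds were found by Kapovich [15].

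Let us fix the notation. Four-manifolds are closed, connected and oriented, and their diffeomorphisms preserve orientation. As in ref. [4], $\Omega_{mn}$ is the irreducible representation of dimension $(m+1)(n+1)$, or its associated bundle. Only those with $m+n$ even occur, and we use their real forms. Thus $\Omega_{11}=TM$, $\Omega_{20}=\Lambda^2_-$ and $\Omega_{02}=\Lambda^2_+$. We write $G$ for the Möbius group of $S^4$, acting on $\mathbb R^{5,1}$, and $\mathfrak g=\mathfrak{so}(5,1)$ for its Lie algebra.

## 2. The sign of an instanton

The operator

$$\mathsf T_g=D_0^*\oplus D_1:\ \Omega_{22}\to\Omega_{11}\oplus\Omega_{40}$$

is defined and elliptic for every metric $g$. We reduce its two components to order zero with powers of $1+\nabla^*\nabla$. Its real determinant line is trivial over the contractible space of metrics, and so has two global orientations. Choose one. If $\mathsf T_g$ is invertible, its determinant line is canonically $\mathbb R$, and comparison with the chosen orientation gives a sign. This is the spectral flow rule of ref. [4].

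A diffeomorphism $f$ acts on the two global orientations by a sign $\varepsilon(f)$. Conformal rescalings form a contractible group and contribute nothing. The rule is therefore independent of the path, modulo diffeomorphisms, exactly when $\varepsilon\equiv1$.

**Theorem A.** *For every diffeomorphism $f$ of a four-manifold $M$,*

$$\varepsilon(f)=\operatorname{sgn}\det\big(f^*|H^1(M;\mathbb R)\big)\cdot\operatorname{sgn}\det\big(f^*|H^+\big).\tag{2.1}$$

Here $H^+\subset H^2(M;\mathbb R)$ is a maximal positive subspace, and $f^*$ is followed by orthogonal projection back to $H^+$.

To prove this, put a fibrewise metric on the mapping torus $M_f\to S^1$. Then $\varepsilon(f)$ is the monodromy of the determinant line of the resulting family of operators. We use the fact that this line depends only on the homotopy class of the real symbol [16].

### 2.1. Natural symbols

Let $E,F$ be real representations of $SO(4)$. A *natural symbol* is an equivariant map $s:S^3\to{\rm Iso}(E_{\mathbb C},F_{\mathbb C})$ with $s(-\xi)=\overline{s(\xi)}$. It defines a real elliptic family on $M_f$. We claim that the determinant line of this family depends only on the virtual representation $E-F$.

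The symbol is determined by its value $s(\xi_0)$ at one point, which commutes with the stabiliser $SO(3)$. Let $\kappa_E,\kappa_F$ be the actions of $-1\in SO(4)$. The reality condition reads $\overline{s(\xi_0)}=\kappa_Fs(\xi_0)\kappa_E$. After multiplying the $(-1)$-eigenspaces of $\kappa_E$ and $\kappa_F$ by $i$, it says that $s(\xi_0)$ is real.

Natural symbols therefore correspond to real $SO(3)$-isomorphisms $E\to F$. Their homotopy classes differ by one determinant sign for each spin $j$ that occurs.

Now $\Omega_{2j,0}$ restricts to the irreducible representation of spin $j$. We may add it to both $E$ and $F$, with symbol $+1$ or $-1$. Neither choice affects the determinant line, and the two choices differ in exactly the $j$-th sign. Any two natural symbols from $E$ to $F$ thus become homotopic after invertible operators are added. If $E-F=E'-F'$, we first add the identities of $F'$ and $F$ respectively. This proves the claim.

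### 2.2. Calculation of the sign

Introduce the operators $\delta_\pm=d^*\oplus d^\pm:\Lambda^1\to\Lambda^0\oplus\Lambda^2_\pm$ and the rank-seven bundle $\mathcal E=\Omega_{20}\oplus\Omega_{11}$. Denote the virtual representation of an operator by square brackets. The Clebsch–Gordan series

$$\Omega_{11}\otimes\Omega_{11}=\Omega_{00}+\Omega_{20}+\Omega_{02}+\Omega_{22},\qquad \Omega_{20}\otimes\Omega_{20}=\Omega_{00}+\Omega_{20}+\Omega_{40}$$

give

$$[\mathsf T]+[\delta_-]=[\delta_-\otimes\mathcal E]+[\delta_+],$$

both sides being $\Omega_{22}-\Omega_{40}-\Omega_{20}-\Omega_{00}$. By section 2.1,

$$\det\mathsf T\otimes\det\delta_-\cong\det(\delta_-\otimes\mathcal E)\otimes\det\delta_+ .\tag{2.2}$$

A full rotation in one plane generates $\pi_1SO(4)$. It acts as a full rotation in each of the two summands of $\mathcal E$, so $\mathcal E$ is a spin bundle.

The base $M_f$ is five-dimensional, while $Spin(7)/Spin(6)=S^6$ and $SU(4)/SU(3)=S^7$, with $Spin(6)=SU(4)$. There is therefore no obstruction to reducing the structure group of $\mathcal E$ to $SU(3)$. Hence $\mathcal E\cong\mathbb R\oplus\mathcal V$ with $\mathcal V$ complex.

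The family $\delta_-\otimes\mathcal V$ is complex linear, so its real determinant line is trivial. Thus $\det(\delta_-\otimes\mathcal E)\cong\det\delta_-$, and (2.2) becomes $\det\mathsf T\cong\det\delta_+$. The kernel of $\delta_+$ is $H^1$ and its cokernel is $H^0\oplus H^+$. This proves Theorem A.

### 2.3. Some examples

The Fubini–Study metric provides a check. It has $h^1=h^2=0$, and its conformal Killing fields form $\mathfrak{su}(3)$. Complex conjugation acts on $\mathfrak{su}(3)$ with a five-dimensional $(-1)$-eigenspace, so $\varepsilon=-1$. It also reverses $H^+$, as (2.1) requires.

Conjugation is isotopic to a map fixing a ball, and so extends by the identity to any $X\#\mathbb{CP}^2$. The sign rule therefore fails on all these manifolds. They include

$$(22j-1)\,\mathbb{CP}^2\ \#\ (7j-1)\,\overline{\mathbb{CP}}{}^2,\qquad j\ge1,$$

which realise every simply connected, non-spin homeomorphism type with $15\chi=29\tau$. On the other hand, the rule is always consistent if one divides only by diffeomorphisms that act trivially on real cohomology.

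## 3. Isolated gravitational instantons

Our second result shows that consistent signs are not enough.

**Theorem B.** *There are infinitely many four-manifolds $M$ with $\chi=\tau=0$, each a circle bundle over a hyperbolic rational homology three-sphere, with the following property. The manifold $M$ carries conformally flat metrics $g_k$, indexed by an infinite arithmetic progression of positive integers, such that:*

1. *every $g_k$ is a regular instanton;*
2. *no two are conformally diffeomorphic, and their conformal groups satisfy $|{\rm Aut}(g_k)|\le Ck$ for a constant $C$;*
3. *$\varepsilon\equiv1$ on $M$, and all the $g_k$ have the same sign.*

In this section we construct one regular instanton on each $M$. The others are obtained from it in section 4.

### 3.1. Conformally flat instantons

Let $M$ be conformally flat, and regard $\mathfrak g$ as a local system through the holonomy. It is the sheaf of conformal Killing fields. This sheaf has a fine resolution which begins with $D_0$ and the linearisation of the *full* Weyl tensor [17]. We claim that

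$$\chi(M)=0,\quad H^0(M;\mathfrak g)=H^1(M;\mathfrak g)=0\quad\Longrightarrow\quad M\text{ is regular.}\tag{3.1}$$

The equality $h^0=0$ is immediate. For every metric on $M$, the integral $\int(|W_+|^2-|W_-|^2)$ is a fixed multiple of $\tau=0$. Expanding to second order about the conformally flat metric gives $\|\delta W_+\|=\|\delta W_-\|$ for every variation. A variation in $\ker D_1$ is therefore annihilated by the full linearised Weyl tensor, so $h^1=\dim H^1(M;\mathfrak g)=0$. Then $h^2=0$ by (1.2).

### 3.2. A cusped three-manifold

Let $N$ be the bundle over the circle whose fibre $F$ is a once-punctured torus and whose fundamental group is

$$\pi=\langle x,y,a\mid axa^{-1}=y,\ aya^{-1}=y^{-3}x^{-1}\rangle=\langle a,y\mid aya^{-2}ya\,y^3=1\rangle .\tag{3.2}$$

The monodromy has determinant $1$ and trace $-3$, so $N$ is hyperbolic with one cusp [18]. It is the sister of the figure-eight knot complement. The elements

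$$\lambda=xyx^{-1}y^{-1},\qquad \mu=ay^{-1}=xy^3a$$

commute, by (3.2), and generate the cusp group. The homology $H_1(N)=\mathbb Z\oplus\mathbb Z/5$ is generated by $\mu$ and $y$.

We first need some traces of the hyperbolic holonomy $\rho_{\rm h}$, lifted to $SL_2(\mathbb C)$. Put $\alpha=\operatorname{tr}x=\operatorname{tr}y$ and $\beta=\operatorname{tr}xy$. Since $y$ has infinite order, $\alpha\ne0$.

Conjugation by $a$ gives $\beta=\operatorname{tr}xy^2=\alpha\beta-\alpha$. The cusp condition $\operatorname{tr}\lambda=-2$ gives $2\alpha^2+\beta^2=\alpha^2\beta$. With $\eta=\alpha-1$, these reduce to

$$\eta^2-\eta+1=0 .$$

Next put $s_j=\operatorname{tr}(y^ja)$, so that $s_{j+1}=\alpha s_j-s_{j-1}$. The relation $y^3ay=x^{-1}a=a^{-1}y^{-1}a^2$ gives $s_4=s_{-1}$.

The sequence $d_j=s_j-s_{3-j}$ obeys the same recurrence, with $d_2=-d_1$. Hence $0=d_{-1}=(\alpha^2+\alpha-1)d_1=4\eta d_1$, and $d_j$ vanishes identically. It follows that

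$$s_2=s_1,\qquad s_0=s_3=\eta s_1,\qquad s_{-1}=2\eta^2s_1 .$$

But $s_{-1}=\operatorname{tr}\mu=\pm2$. We conclude that

$$|s_0|=|s_1|=|s_2|=|s_3|=1 .\tag{3.3}$$

Let $\zeta=e^{2\pi i/5}$ and $\omega=e^{2\pi i/3}$. For $|t|=1$, define a character $\psi_t$ by $\psi_t(y)=\zeta$ and $\psi_t(\mu)=t$. Let $\mathfrak m_t$ be the $\pi$-module $\mathbb R^{3,1}\otimes\mathbb C$, with action $\rho_{\rm h}\otimes\psi_t$. The trace of $\gamma$ on it is $\psi_t(\gamma)|\operatorname{tr}\rho_{\rm h}(\gamma)|^2$.

As a module over $\pi_1F$, it is independent of $t$. It is irreducible over $\mathbb C$, because $\rho_{\rm h}(\pi_1F)$ is Zariski dense. So $H^0(F;\mathfrak m_t)=0$ and $\dim_{\mathbb C}H^1(F;\mathfrak m_t)=4$.

Let $\Phi$ be the monodromy on $H^1(F;\mathfrak m_1)$, given on cocycles by $(\Phi c)(\gamma)=a^{-1}c(a\gamma a^{-1})$. On $H^1(F;\mathfrak m_t)$ the monodromy is $t^{-1}\Phi$, and the Wang sequence gives

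$$H^1(\pi;\mathfrak m_t)=\ker(\Phi-t).\tag{3.4}$$

A cocycle on $F$ is freely determined by $c(x)$ and $c(y)$, and

$$(\Phi c)(x)=a^{-1}c(y),\qquad(\Phi c)(y)=-a^{-1}(y^{-1}+y^{-2}+y^{-3})c(y)-a^{-1}y^{-3}x^{-1}c(x).$$

On coboundaries $\Phi$ acts as $a^{-1}$. Using (3.3) and $\psi_1(a)=\zeta$, we find

$$\operatorname{tr}\Phi=-\sum_{j=0}^3\zeta^{-1-j}|s_j|^2=1 .$$

By duality, $H^1(F;\mathfrak m_1)$ maps onto $H^1(\partial F;\mathfrak m_1)$. The latter is the space of coinvariants of the parabolic $\lambda$, and has dimension two. On it $\Phi$ acts as $\mu^{-1}$, which is unipotent. The kernel $K$ of the restriction is therefore two-dimensional, and $\operatorname{tr}(\Phi|K)=-1$.

The cup product is a non-degenerate skew-Hermitian form on $K$, preserved by $\Phi$. The eigenvalues of $\Phi|K$ are thus symmetric under $t\mapsto1/\bar t$. A pair off the unit circle would have a sum of modulus greater than two. So both lie on the circle, and since their sum is $-1$ they are $\omega$ and $\bar\omega$. We have shown that

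$$\det(t-\Phi)=(t-1)^2(t^2+t+1).\tag{3.5}$$

What matters below is that $\omega$ is a *simple* root.

### 3.3. Bifurcation of the holonomy

Split $\mathbb R^{5,1}=\mathbb R^{3,1}\oplus\mathbb R^2$. Let $L=SO_0(3,1)\times SO(2)$, with Lie algebra $\mathfrak l$, and let $\sigma=(1,-1)\in L$. Our starting point is the representation

$$\rho_0=(\rho_{\rm h},\psi_\omega):\pi\to L,\qquad \mathfrak g=\mathfrak{so}(3,1)\oplus\mathfrak{so}(2)\oplus\mathfrak m_\omega .$$

The first two summands are even under $\sigma$, and the last is odd.

It is useful to enlarge the group. The matrix $ay-ya$ defines a half-turn $J\in PSL_2(\mathbb C)$ which conjugates $a$ and $y$ to their inverses. Put $\hat\pi=\pi\rtimes\langle J\rangle$. Since $J$ acts on $H_1(N)$ by $-1$, we can extend $\rho_0$ by sending $J$ to this half-turn on $\mathbb R^{3,1}$ and to complex conjugation on $\mathbb R^2$.

The cohomology of $\pi$ at $\rho_0$ is listed in Table 1.

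| Coefficients | $H^0$ | sign of $J$ | $H^1$ | signs of $J$ |
|---|---|---|---|---|
| $\mathfrak{so}(3,1)$ | $0$ | | $\mathbb R^2$ | $+,+$ |
| $\mathfrak{so}(2)$ | $\mathbb R$ | $-$ | $\mathbb R$ | $+$ |
| $\mathfrak m_\omega$ | $0$ | | $\mathbb R^2$ | $+,-$ |

*Table 1. The cohomology of $\pi$ at $\rho_0$.*

For the first row we use the standard fact that the derivative of $\operatorname{tr}^2\mu$ is an isomorphism $H^1(\pi;\mathfrak{sl}_2\mathbb C)\to\mathbb C$ [11, 19]. This function is invariant under $J$, because $J\mu J$ is conjugate to $\mu^{-1}$. In the second row, $J$ acts by $-1$ on both $H_1(N)$ and the coefficients. The third row follows from (3.4) and (3.5), since $J$ acts antilinearly. In particular, $H^0(\hat\pi;\mathfrak g)=0$ and $\dim H^1(\hat\pi;\mathfrak g)=4$.

The group $\hat\pi$ is generated by the three involutions $J$, $aJ$ and $yJ$. Their images lie in one conjugacy class $\mathcal I\subset G$. It has dimension nine, with five even and four odd tangent directions at these points.

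Write the relation (3.2) as $bJ=y^{-3}J$, where $b=aya^{-2}ya$. Both $b$ and $y^{-3}$ are palindromes, so both sides are involutions whatever the three generating involutions may be. Taking their difference in a $\sigma$-equivariant chart of $\mathcal I$ gives a $\sigma$-equivariant map

$$\mathcal R:\mathcal I^3\to\mathbb R^9,$$

defined near $\rho_0$. Its zeros are the representations of $\hat\pi$, and at a zero $\ker d\mathcal R=Z^1(\hat\pi;\mathfrak g)$.

At $\rho_0$, the even part of $d\mathcal R$ maps $\mathbb R^{15}$ to $\mathbb R^5$ with a kernel of dimension $7+3$, so it is onto. The odd part maps $\mathbb R^{12}$ to $\mathbb R^4$ with a kernel of dimension $8+1$. The image of $d\mathcal R$ is therefore complemented by one odd vector $\mathbf n$.

Choose a $\sigma$-invariant slice $S\subset\mathcal I^3$ through $\rho_0$, complementary to its fifteen-dimensional orbit. The action $G\times S\to\mathcal I^3$ is a local diffeomorphism at $(1,\rho_0)$. By the implicit function theorem,

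$$Y=\{\rho\in S:\mathcal R(\rho)\in\mathbb R\,\mathbf n\}$$

is a $\sigma$-invariant four-manifold near $\rho_0$, with tangent space $H^1(\hat\pi;\mathfrak g)$.

We now choose coordinates on $Y$. The element $\rho_0(\mu)$ has eigenvalues $1$ on $\mathbb R^{3,1}$ and $\omega^{\pm1}$ on $\mathbb R^2$. Any nearby element preserves a nearby splitting. After a small conjugation we may thus write

$$\rho(\mu)=(\exp X,\ e^{i\theta})\in L,\qquad w=-4\det X,\tag{3.6}$$

where $X\in\mathfrak{sl}_2\mathbb C$ is close to a non-zero nilpotent. The functions $w\in\mathbb C$ and $\theta$ are smooth and even. By Table 1, they and one odd function $z$ form coordinates on $Y$. Since $\mathcal R|_Y$ is odd and has zero derivative at $\rho_0$,

$$\mathcal R|_Y=z\,Q(w,\theta,z)\,\mathbf n,\qquad Q(\rho_0)=0 .$$

We claim that $\partial_\theta Q(\rho_0)\ne0$. The $\sigma$-fixed representations $(\rho_{\rm h},\psi_t)$, with $t=e^{i\theta}$, are conjugate by small elements of $L$ to the curve $w=z=0$ in $Y$. Along this curve $\partial_z$ is odd, and $d\mathcal R(\partial_z)=Q\,\mathbf n$.

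If the claim failed, $\partial_z$ would define an $\mathfrak m_t$-valued cocycle modulo terms of second order in $t-\omega$. Its restriction to $F$ would be a class $v_0+(t-\omega)v_1$, fixed by $t^{-1}\Phi$ to the same order, with $v_0\neq0$. Then $(\Phi-\omega)v_0=0$ and $(\Phi-\omega)v_1=v_0$, contradicting (3.5).

The equation $Q=0$ therefore defines a graph $\theta=\theta(w,z)$. Let $B$ be the part of this graph with $z\ne0$, taken sufficiently close to $\rho_0$. It is a three-dimensional family of representations with coordinates $(w,z)$. On $B$ we have $d(zQ)\ne0$, so

$$H^1(\hat\pi;\mathfrak g)=T_\rho B\qquad(\rho\in B).\tag{3.7}$$

### 3.4. Cohomology along the branch

We establish three properties of $B$, shrinking it towards $\rho_0$ if necessary.

**(a)** *For $\rho\in B$, the only $\rho(\pi)$-invariant subalgebras of $\mathfrak g$ are $0$ and $\mathfrak g$. In particular $H^0(\pi;\mathfrak g)=0$.*

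Suppose instead that $\rho_i\to\rho_0$ in $B$ preserve proper non-zero subalgebras $\mathfrak k_i$. We may assume that these converge to a $\rho_0$-invariant subalgebra $\mathfrak k$.

The three summands of $\mathfrak g$ are inequivalent and irreducible over $\mathbb R$. For $\mathfrak m_\omega$ this holds because it is irreducible over $\mathbb C$ and the trace $4\omega$ of $\mu$ is not real. Also $\mathfrak m_\omega$ generates $\mathfrak g$. Hence $\mathfrak k$ is $\mathfrak{so}(2)$, $\mathfrak{so}(3,1)$ or $\mathfrak l$.

In the last two cases $H^1(\mathfrak k;\mathfrak g/\mathfrak k)=0$. For $\mathfrak{so}(3,1)$ this is Whitehead's lemma, and for $\mathfrak l$ it holds because the centre acts invertibly on $\mathfrak m_\omega$. By Richardson's rigidity theorem [20], $\mathfrak k_i$ is then conjugate to $\mathfrak k$ by elements tending to $1$. Its centraliser is an invariant line tending to $\mathfrak{so}(2)$.

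In all three cases, then, $\rho_i(\pi)$ preserves a line near $\mathfrak{so}(2)$. It fixes this line pointwise, since it preserves the Killing form and its generators are close to those of $\rho_0$. By semicontinuity there are no other fixed vectors, so $\rho_i(J)$ also preserves the line.

A generator of the line determines, by its eigenvalues, a splitting of $\mathbb R^{5,1}$ near $\mathbb R^{3,1}\oplus\mathbb R^2$. All of $\rho_i(\hat\pi)$ preserves this splitting, and so commutes with a conjugate of $\sigma$ by an element near $1$. Thus $\sigma\rho_i\sigma$ and $\rho_i$ are conjugate by an element near $1$. Both lie in $S$, so they are equal. This means $z=0$, a contradiction.

**(b)** *For $\rho\in B$ we have $H^1(\pi;\mathfrak g)=T_\rho B$.*

Let $\mathfrak g'$ be $\mathfrak g$ twisted by the sign character of $\hat\pi/\pi$. Then $H^1(\pi;\mathfrak g)=H^1(\hat\pi;\mathfrak g)\oplus H^1(\hat\pi;\mathfrak g')$. At $\rho_0$, Table 1 gives $\dim Z^1(\hat\pi;\mathfrak g')=15-1+1=15$. On $B$ this dimension is at most $15$ by semicontinuity, while by (a) the coboundaries already have dimension $15$. The second summand therefore vanishes, and (b) follows from (3.7).

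For the third property, observe that $\rho(\lambda)$ commutes with $\rho(\mu)$. In the frame (3.6) it takes the form

$$\rho(\lambda)=(\exp\nu X,\ e^{i\theta'}).\tag{3.8}$$

Here $\theta'$ and $\nu$ are smooth functions on $B$, and $\nu$ is close to the non-real cusp shape $\nu_0$ of $N$.

**(c)** *At every point of $B$ with $w=0$, the derivatives $\partial_z\theta$ and $\partial_z\theta'$ do not both vanish.*

The cusp group fixes the three-dimensional space $\mathbb CX\oplus\mathfrak{so}(2)$ and nothing more. So $H^1(\partial N;\mathfrak g)$ has dimension six. By Poincaré duality, the image of $H^1(N;\mathfrak g)$ is a three-dimensional isotropic subspace for the cup product. By (b), restriction to the cusp is therefore injective.

Along the curve $w=0$ the matrix $X$ is nilpotent, and we may conjugate it to be constant. Suppose that $\partial_z\theta=\partial_z\theta'=0$ at some point. The restriction of $\partial_z$ to the cusp is then the cocycle

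$$\mu\mapsto0,\qquad\lambda\mapsto(\partial_z\nu)X .$$

Consider its cup product with the restriction of any $v\in T_\rho B$. Since $\operatorname{tr}X^2=w/2$, this product is a fixed non-zero multiple of

$$\operatorname{Re}\big(\partial_z\nu\,\operatorname{tr}(X\,dX(v))\big)=\tfrac14\operatorname{Re}\big(\partial_z\nu\ dw(v)\big).$$

It vanishes by isotropy, and $dw(v)$ takes every complex value. So $\partial_z\nu=0$. Then $\partial_z$ restricts to zero on the cusp, contradicting injectivity.

### 3.5. Filling the cusp

For coprime $p,q$, let $N'$ be the Dehn filling of $N$ along $\mu^p\lambda^q$, and put $\Gamma=\pi_1N'$. Consider the equations

$$w=-\frac{4\pi^2}{(p+q\nu)^2},\qquad p\theta+q\theta'\in2\pi\mathbb Z .\tag{3.9}$$

By (3.6) and (3.8), any solution $\rho\in B$ descends to $\Gamma$. We show that there is a neighbourhood $\mathcal U$ of $\rho_0$, independent of $p$ and $q$, in which every solution is the holonomy of a conformally flat circle bundle over $N'$.

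Let $\mathcal C$ be the space of pairs $(\mathbf x,\Pi)$, where $\mathbf x\in\mathbb H^5\subset\mathbb R^{5,1}$ and $\Pi$ is an oriented two-plane orthogonal to $\mathbf x$. The unit vectors $\mathbf v\in\Pi$ form a principal circle bundle $\mathcal S\to\mathcal C$. There is an equivariant map

$${\rm ev}:\mathcal S\to S^4,\qquad(\mathbf x,\Pi,\mathbf v)\mapsto[\mathbf x+\mathbf v].$$

Embed $\mathbb H^3$ in $\mathcal C$ by taking $\Pi=\mathbb R^2$. Over it, ev is the usual diffeomorphism $\mathbb H^3\times S^1\to S^4\setminus S^2$.

Call a map $f$ from a three-manifold to $\mathcal C$ *transverse* if ev is a local diffeomorphism on $f^*\mathcal S$. Immersions into $\mathbb H^3$ are transverse, and transversality is a $C^1$-open condition over compact sets. A transverse $\rho$-equivariant map $f:\tilde N'\to\mathcal C$ produces a circle bundle

$$M=f^*\mathcal S/\Gamma\longrightarrow N'.$$

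The charts supplied by ev make $M$ oriented and conformally flat, with holonomy $\pi_1M\to\Gamma\xrightarrow{\rho}G$. It remains to construct $f$.

Use upper half-space coordinates $(\xi,r)$ in which $\rho_{\rm h}(\mu)$ and $\rho_{\rm h}(\lambda)$ translate $\xi$ by $1$ and $\nu_0$. After a conjugation which tends to the identity as $\rho\to\rho_0$, we may take $X$ to be the vector field $(1+u\xi)\partial_\xi$, with $u^2=w$. On a fixed cusp neighbourhood $r\ge r_0$, define

$$f(\xi_1+\xi_2\nu_0,\,r)=\exp(sX)\cdot(0,r)=\Big(\frac{e^{us}-1}{u},\ |e^{us}|\,r\Big),\qquad s=\xi_1+\xi_2\nu,\tag{3.10}$$

for real $\xi_1,\xi_2$. This map is equivariant for the cusp group. As $\rho\to\rho_0$, it converges smoothly on compact sets to the hyperbolic developing map $f_0$.

Over the compact core $N_0=N\setminus\{r>2r_0\}$, an equivariant map is a section of a flat $\mathcal C$-bundle. Bundles with nearby holonomies may be identified so that their flat connections are $C^\infty$-close. Using a cut-off function in the collar $r_0\le r\le2r_0$, we extend (3.10) to a section over $N_0$ which is $C^1$-close to $f_0$. This section is transverse once $\rho$ lies in a small enough neighbourhood $\mathcal U$.

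Finally, (3.10) identifies the region $r\ge r_0$ with the universal cover of a tube about the geodesic $\xi=-1/u$, with that geodesic removed. The first equation of (3.9) says that $\mu^p\lambda^q$ acts as exactly one full turn about this geodesic. Restoring the geodesic completes the cusp to a hyperbolic solid torus with meridian $\mu^p\lambda^q$. Thus $f$ extends over $\tilde N'$, and is an immersion into $\mathbb H^3$ on the solid torus.

### 3.6. Solution of the filling equations

Fix a point $(0,z_1)\in B\cap\mathcal U$. By (c), there are a closed interval $I$ about $z_1$, an open set of directions $(p:q)$ and a constant $c>0$ for which

$$|p\,\partial_z\theta+q\,\partial_z\theta'|\ge c\,|(p,q)|\qquad\text{on }\{0\}\times I .$$

Take $(p,q)$ coprime, large and in one of these directions, with $p\ne0$.

The right-hand side of the first equation of (3.9) is $O(|(p,q)|^{-2})$, together with its derivatives in $w$ and $z$. By the contraction principle, that equation has a solution $w=w_{pq}(z)$ on $I$, which tends to zero in $C^1$. Along this curve $p\theta+q\theta'$ has derivative at least $\frac c2|(p,q)|$ in modulus, so it takes a value in $2\pi\mathbb Z$. We obtain a solution $\rho\in\mathcal U$ at which the linearisation of (3.9) is invertible.

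By (a), $H^0(\Gamma;\mathfrak g)=0$. A class in $H^1(\Gamma;\mathfrak g)$ injects into $H^1(\pi;\mathfrak g)$, and by (b) gives a tangent vector to $B$. Along this vector $\rho(\mu^p\lambda^q)$ remains the identity to first order. Since $w\neq0$, the quantities $(p+q\nu)\sqrt w$ and $p\theta+q\theta'$ are then stationary. The vector thus solves the linearisation of (3.9), and is zero. Hence $H^1(\Gamma;\mathfrak g)=0$.

The Gysin sequence of $M\to N'$ now gives $H^0(M;\mathfrak g)=H^1(M;\mathfrak g)=0$. A circle bundle has $\chi=0$, so by (3.1) the structure of section 3.5 is a regular instanton. Call it $g_1$.

For large $(p,q)$ the manifold $N'$ is hyperbolic, and the core of the filling is its unique shortest closed geodesic [11]. Its first homology has order $n=5|p|$. Since $\Gamma$ is the quotient of $\pi_1M$ by its centre, different values of $|p|$ give different manifolds $M$.

## 4. The partition function

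### 4.1. Self-coverings

The Euler class $e$ of $M\to N'$ lies in a group of order $n$. Let $k\equiv1\pmod{2n}$ be positive. Dividing the fibres by $\mathbb Z_k$ gives the circle bundle with Euler class $ke=e$, which is $M$ again. We obtain a $k$-fold covering

$$P_k:M\to M$$

over the identity of $N'$. Put $g_k=P_k^*g_1$. Its holonomy is again the composite of $\pi_1M\to\Gamma$ with $\rho$. The argument of section 3.6 shows that $g_k$ is regular, which is part 1 of Theorem B.

Since $e$ is torsion, $M$ has a flat connection, and hence a metric locally isometric to $\mathbb H^3\times\mathbb R$. A closed manifold with a metric of non-positive sectional curvature has no metric of positive scalar curvature [21]. A scalar-flat, conformally flat metric with $\chi=0$ would be flat by the Gauss–Bonnet formula, and the group $\pi_1M$ excludes this.

The conformal class of $g_1$ therefore contains a unique metric of scalar curvature $-1$, which we now take as $g_1$. Each $g_k$ also has scalar curvature $-1$, so conformal maps among these metrics are isometries. As ${\rm vol}(g_k)=k\,{\rm vol}(g_1)$, no two are equivalent.

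All the $g_k$ have the same Riemannian universal cover $\tilde M$. Through the developing map, its Killing fields form a $\rho$-invariant subalgebra of $\mathfrak g$ of dimension at most ten. By property (a) this subalgebra is zero.

The isometry group of $\tilde M$ is thus discrete, and contains the deck group of $(M,g_1)$ with some finite index $C$. The deck group of $(M,g_k)$ has index $Ck$, so $|{\rm Aut}(g_k)|\le Ck$. This proves part 2.

### 4.2. Consistency of the signs

The real cohomology of $M$ is that of $S^3\times S^1$. So $H^+=0$, and $H^1$ is detected on the fibre.

A diffeomorphism of $M$ acts by a sign on the centre of $\pi_1M$, which is generated by the fibre. It also induces a self-homotopy equivalence of $N'$. The product of that sign and the degree of this equivalence is $+1$. By Theorem A and Mostow rigidity, $\varepsilon\equiv1$ provided $N'$ has no orientation-reversing isometry.

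Such an isometry would preserve the shortest geodesic. It would then give an orientation-reversing homeomorphism of $N$ preserving the filling slope. But $N$ has only finitely many mapping classes. Each orientation-reversing one acts on $H_1(\partial N)$ with determinant $-1$, and so preserves at most two slopes. We discard these finitely many fillings.

### 4.3. Equality of the signs

For any metric $g$, split the tensor fields on $(M,P_k^*g)$ into the $\mathbb Z_k$-invariant ones and their orthogonal complement. Since $k$ is odd, choosing one character from each conjugate pair makes the complement a complex vector space. Then $\mathsf T_{P_k^*g}$ is the direct sum of $\mathsf T_g$ and a complex linear operator.

This identifies the orientations of $\det\mathsf T_g$ and $\det\mathsf T_{P_k^*g}$, continuously in $g$. When both operators are invertible, it respects their canonical trivialisations. Hence $g_1$ and $g_k$ have the same sign if this identification preserves the global orientation. That can be tested at any one metric.

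Take $g=g_{N'}+A^2$, where $A$ is a flat connection form. Then $P_k^*g=g_{N'}+k^2A'^2$ for another flat connection form $A'$. Join the two through metrics $g_{N'}+\ell^2A_s^2$ with $A_s$ flat.

Along this path $\mathsf T$ splits into Fourier modes on the fibre. Identify $TM$ with the pull-back of $TN'\oplus\mathbb R$ by means of the metric. The zero mode is then an operator on $N'$ which does not depend on $\ell$ or $A_s$, and $P_k^*$ acts on it as the identity. The remaining modes form a complex linear operator $\mathsf T_1\oplus\mathsf T_2\oplus\cdots$.

Our identification and continuation along the path therefore agree on the zero mode. On the remaining modes both give complex orientations, which differ at most by conjugating the complex structure on some of the $\mathsf T_j$. Conjugating $\mathsf T_j$ changes the orientation by $(-1)^{\operatorname{ind}\mathsf T_j}$.

The $\mathsf T_j$ are elliptic operators on $N'$ whose symbols differ only by tensoring with flat line bundles. They consequently have equal indices. This common index is zero, because their direct sum is Fredholm. The two orientations agree, and the proof of Theorem B is complete.

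With the global orientation chosen so that $g_1$ is positive, the contribution of these instantons to (1.3) is

$$\sum_k\operatorname{sign}(g_k)=+\infty,\qquad\sum_k\frac{\operatorname{sign}(g_k)}{|{\rm Aut}(g_k)|}\ \ge\ \frac1C\sum_{k\equiv1\ (2n)}\frac1k=+\infty .\tag{4.1}$$

## 5. Concluding remarks

We have found two independent obstacles to the gravitational instanton count. The first is a global anomaly, determined in all cases by (2.1). The datum needed to orient the theory is an orientation of $H^1\oplus H^+$, just as in Donaldson theory. In gravity, however, the diffeomorphisms are gauge transformations, and they may reverse it.

The second obstacle survives when the anomaly is absent. By (4.1), the sum over regular instantons on a manifold of virtual dimension zero need not converge absolutely, with or without symmetry factors. The divergence does not come from a degenerating family of solutions. It comes from isolated solutions whose volume, at fixed scalar curvature, grows without bound.

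We should be precise about the limits of this result. Our manifolds also carry the conformally flat metrics $g_{N'}+\ell^2A^2$. These have a Killing field and vary continuously with $\ell$, so they play the part of reducible connections. We have therefore not refuted the conjecture of Perry and Teo for manifolds whose *entire* moduli space is discrete. We have shown that vanishing virtual dimension, consistent signs and the removal of all non-regular solutions together do not give a finite count.

Whether the count can be infinite on a simply connected manifold is not decided here. In general, any definition of (1.3) will need a compactness hypothesis or a regularisation, as well as the condition $\varepsilon\equiv1$.

## References

[1] E. Witten, Commun. Math. Phys. 117 (1988) 353.

[2] S.K. Donaldson, J. Diff. Geom. 26 (1987) 397.

[3] E. Witten, Phys. Lett. B206 (1988) 601.

[4] M.J. Perry and E. Teo, Topological Conformal Gravity in Four Dimensions, hep-th/9211063.

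[5] A.D. King and D. Kotschick, Math. Ann. 294 (1992) 591.

[6] M. Itoh, Math. Ann. 296 (1993) 687.

[7] A.R. Gover and M.J. Gursky, arXiv:2307.12432.

[8] C. Frohman and E. Klassen, Comment. Math. Helv. 66 (1991) 340.

[9] M. Heusener and J. Porti, math/0411365; arXiv:1407.3705.

[10] M.G. Crandall and P.H. Rabinowitz, J. Funct. Anal. 8 (1971) 321.

[11] W.P. Thurston, The Geometry and Topology of Three-Manifolds (Princeton lecture notes, 1979), chs. 4 and 5.

[12] R.E. Schwartz, Spherical CR Geometry and Dehn Surgery (Princeton University Press, 2007); T. Weisman, arXiv:2502.17592.

[13] M. Kapovich, Math. Ann. 299 (1994) 341; K.P. Scannell, Duke Math. J. 114 (2002) 1; S. Francaviglia and J. Porti, arXiv:0712.1539.

[14] W.M. Goldman, J. Diff. Geom. 25 (1987) 297.

[15] M. Kapovich, Questions Answers Gen. Topology 8 (1990) 253.

[16] M.F. Atiyah and I.M. Singer, Ann. Math. 93 (1971) 119, 139.

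[17] J. Gasqui and H. Goldschmidt, Déformations infinitésimales des structures conformes plates (Birkhäuser, 1984); A. Čap, math/0508535, §2.3.

[18] J.-P. Otal, Le théorème d'hyperbolisation pour les variétés fibrées de dimension 3, Astérisque 235 (1996).

[19] M. Kapovich, Hyperbolic Manifolds and Discrete Groups (Birkhäuser, 2001), ch. 8.

[20] R.W. Richardson, Illinois J. Math. 11 (1967) 92.

[21] M. Gromov and H.B. Lawson, Publ. Math. IHÉS 58 (1983) 83.
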